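\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Lr}{\mathscr{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}
\renewcommand{\refname}{Bibliography}

\title{The Futaki invariant for Fedosov's star products\\ is a complete obstruction}
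\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
La Fuente-Gravy attached to a K\"ahler class a character which obstructs the vanishing of the Cahen-Gutt moment map $\mu$. We prove a converse: the character is zero if and only if $\mu$ vanishes at some symplectic connection invariant under a maximal compact group of reduced automorphisms. More generally, we determine the image under $\mu$ of the invariant connections, for any compact group acting on a closed symplectic manifold of dimension $2n\geq4$. Without symmetry, $\mu$ is onto. To all orders in the deformation parameter, we show that $\lfloor (n+1)/2\rfloor$ explicit invariants decide whether an invariant formal connection with closed Fedosov star product exists.
\end{abstract}

\noindent{\footnotesize{\bf Keywords:} Symplectic connections, Moment map, Futaki invariant, Closed star products, Convex integration.}

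\tableofcontents

\section{Introduction}

The Cahen-Gutt moment map $\mu$ \cite{CG} assigns a function of integral zero to each symplectic connection $\nabla$. It has to vanish when Fedosov's star product $*_\nabla$ is closed \cite{LLF1}. Let $(M,\omega,J)$ be a closed K\"ahler manifold with Levi-Civita connection $\nabla$, and let $\h$ be the Lie algebra of its reduced automorphism group. The main theorem of \cite{LLF2} says that
$$\F^\omega:\h\to\R:\ Z=X_F+JX_H\mapsto\int_M H\mu(\nabla)\frac{\omega^n}{n!}$$
is a character depending only on the K\"ahler class.

Further necessary conditions have been found since. Futaki and Ono \cite{FO} showed that $\h$ is reductive if $\mu$ vanishes at a K\"ahler metric of non-negative Ricci curvature. Futaki and La Fuente-Gravy \cite{FL2} allowed all symplectic connections invariant under a compact group, and obtained one obstruction at each order in the deformation parameter. On the existence side, the zeroes of $\mu$ known to us come from special geometry, such as surfaces and locally homogeneous spaces, see Fox \cite{Fox}. We prove a general existence theorem in the setting of \cite{FL2}. Throughout, $M$ is closed, connected and of dimension $2n$.

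\begin{theoremintro}\label{thm:kahler}
Let $(M,\omega,J)$ be K\"ahler with $n\geq2$. Let $G$ be a maximal compact subgroup of the reduced automorphism group, and choose $\omega$ to be $G$-invariant in its class. Then $\F^\omega$ vanishes on $\h$ if and only if $(M,\omega)$ has a $G$-invariant symplectic connection $\nabla$ with $\mu(\nabla)=0$.
\end{theoremintro}

Neither a complex structure nor a restriction on the group is needed, and any value of $\mu$ can be prescribed. Let a compact Lie group $G$, with Lie algebra $\g$, act effectively on $(M,\omega)$ by symplectomorphisms. Fix an invariant compatible almost complex structure $J$, with metric $g$. Let $\fa$ be the finite dimensional space of invariant functions $F$ such that $X_F$ is a Killing field annihilating all invariant functions. We call $G$ \emph{saturated} if $X_F\in\g$ for all $F\in\fa$. Finite groups, tori and the group of Theorem \ref{thm:kahler} are saturated.

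\begin{theoremintro}\label{thm:image}
Let $n\geq2$ and let $f$ be a smooth $G$-invariant function of integral zero. The equation $\mu(\nabla)=f$ has a $G$-invariant solution if and only if $f-\mu(\nabla^0)$ is $L^2$-orthogonal to $\fa$ for some $G$-invariant symplectic connection $\nabla^0$.

If $G$ is saturated, the condition reads $\int_M Hf\,\omega^n=\int_M H\mu(\nabla^0)\,\omega^n$ whenever $X_H\in\g$, and the right-hand side is the Futaki invariant, which is independent of $\nabla^0$.
\end{theoremintro}

\begin{cor}\label{cor:onto}
On every closed symplectic manifold of dimension at least $4$, every smooth function of integral zero is a value of $\mu$. In particular, there is a symplectic connection $\nabla$ such that integration is a trace for $*_\nabla$ modulo $\nu^5$.
\end{cor}

This applies to the Nill-Paffenholz manifold, on which no K\"ahler-Einstein class contains a metric with $\mu=0$, by \cite{LLF2}.

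We then turn to all orders. Let $1+\nu^2\kappa_2+\nu^4\kappa_4+\dots$ be the trace density of $*_\nabla$, for $\nabla$ invariant. The obstructions of \cite{FL2} are the numbers $\F_k(H):=\int_M H\kappa_{2k}\frac{\omega^n}{n!}$, for $X_H\in\g$ and $H$ of integral zero. Write $\det^{1/2}\frac{B/2}{\sinh(B/2)}=\sum_k\hat a_k(B)$, with $\hat a_k$ homogeneous of degree $2k$.

\begin{theoremintro}\label{thm:all}
(i) If $R$ is the curvature of $\nabla$, then
$$\F_k(H)=\int_M\hat a_k(R-\nabla X_H)\wedge\frac{(\omega+H)^{n+1-2k}}{(n+1-2k)!}\quad\text{for }2k\leq n+1,$$
and $\F_k=0$ for $2k>n+1$.

(ii) Let $n\geq2$ and let $G$ be saturated. There is a $G$-invariant formal symplectic connection $\nabla+\nu^2A_1+\nu^4A_2+\dots$ with closed Fedosov star product if and only if $\F_1=\dots=\F_{\lfloor(n+1)/2\rfloor}=0$.
\end{theoremintro}

For $n=2$, the invariant of \cite{LLF2} is thus the only obstruction to all orders. We give an example with $n=4$, $\F^\omega=0$ and $\F_2\neq0$. We also show that the theorem of \cite{LLF2} becomes false if $\mu$ is replaced by $\kappa_4$, so that the invariance of $\nabla$ in Theorem \ref{thm:all} is essential.

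Two questions remain open. The connections we construct are not claimed to be Levi-Civita connections, so we do not address the K-stability problem of \cite{FL1}. We also do not know whether the $A_j$ in Theorem \ref{thm:all} can be taken to be zero, as Problem 1.1 of \cite{FL2} would require.

The proof of Theorem \ref{thm:image} borrows the use of fast oscillations from convex integration \cite{Gro} and compensated compactness \cite{Tar}. The formula in Theorem \ref{thm:all} is the one suggested by the equivariant index theorem \cite{BGV}, and we deduce it from the index theorem of Fedosov and Nest-Tsygan. Closed star products always exist \cite{OMY}; the point of (ii) is that they can be obtained by varying only the connection, equivariantly.

\section{Symplectic connections and traces}

Integrals of functions are taken with respect to $\omega^n/n!$, and $i(X_F)\omega=dF$. The space $\E$ of symplectic connections is affine over the sections of $S:=S^3T^*M$. The inverse $\Lambda$ of $\omega$ induces a skew pairing on $S$:
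$$\la\alpha_1\alpha_2\alpha_3,\beta_1\beta_2\beta_3\ra=\tfrac16\sum_{\sigma}\prod_i\Lambda(\alpha_i,\beta_{\sigma(i)}).$$
We let $J$ act on covectors so that $\Lambda(\alpha,J\alpha)=|\alpha|^2$, and on $S$ factor by factor. Then $\la A,JA\ra=|A|^2$.

Set $L_\nabla F:=\Lr_{X_F}\nabla\in\Gamma(S)$. This operator has order $3$ and symbol $\pm\xi^3$. The only property of $\mu:\E\to C^\infty_0(M)$ needed in Section \ref{sec:image} is the theorem of Cahen and Gutt \cite{CG}:
$$\frac{d}{dt}\Big|_0\int F\mu(\nabla+tA)=\int\la L_\nabla F,A\ra.$$
As $L_{\nabla+A}F=L_\nabla F+\Lr_{X_F}A$, it gives
\begin{equation}\label{eq:quad}
\mu(\nabla+A)=\mu(\nabla)+L_\nabla^\dagger A+\Q(A,A),
\end{equation}
where
$$\int F\,L_\nabla^\dagger A:=\int\la L_\nabla F,A\ra,\qquad\int F\,\Q(A,B):=\frac12\int\la\Lr_{X_F}A,B\ra.$$
The map $\Q$ is symmetric and does not depend on $\nabla$. We write $\Q(A)$ for $\Q(A,A)$. By \eqref{eq:quad}, if $X_H\in\g$ then $\int H\mu(\nabla)$ is the same for all invariant $\nabla$.

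We now recall what we need from \cite{Fed1,Fed2,Fed3}. The Weyl bundle $W$ has fibre variables $y^i$ of degree $1$, and $\nu$ has degree $2$. Fedosov's connection is $D=d+\frac1\nu[\A,\cdot]$, where $\A=\omega_{ij}y^idx^j+\overline\Gamma+r$ and $\overline\Gamma$ is the quadratic term representing $\nabla$. It is characterised by three conditions: its curvature is $-\omega$, $\deg r\geq3$, and $y^ir_i=0$. Each function $F$ has a unique flat lift $Q(F)$, and this defines $*_\nabla$.

The normalised trace $\tr(F)=\int F\kappa$ is the trace that local equivalences with the Moyal product carry to the integral. Its density $\kappa$ is even in $\nu$. The coefficients $\kappa_{2k}$ are universal polynomials in the curvature and its covariant derivatives, and
$$\kappa_2=-\tfrac1{24}\mu(\nabla)+\mathrm{const},$$
see \cite{Fed3,LLF1,FL2}. The star product is \emph{closed} \cite{CFS} when $\kappa$ is constant. Since all formulas are polynomial in the jets of $\nabla$, a formal connection can be substituted in them.

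Finally, the index theorem \cite{Fed2,NT} states that, for any abelian connection on $W$ with curvature cohomologous to $-\omega$,
\begin{equation}\label{eq:index}
\tr(1)=\sum_k\nu^{2k}\int_M\hat a_k(R)\wedge\frac{\omega^{n-2k}}{(n-2k)!}.
\end{equation}

\section{The Futaki invariant and the image of $\mu$}\label{sec:image}

In this section $n\geq2$. We assume that $G$ is not transitive, since otherwise Theorem \ref{thm:image} is trivial.

\subsection{Regular connections}

Fix $p>2n$, with conjugate exponent $q$, and write $\|\cdot\|_k$ for the norm of $W^{k,p}$. From the definition of $\Q$,
\begin{equation}\label{eq:Qest}
\|\Q(A,B)\|_{-2}\leq C\|A\|_1\|B\|_{C^0}.
\end{equation}

Let $\nabla$ be invariant and $L=L_\nabla$. By $\ker L$ we always mean the kernel on invariant functions. Let $\X^k$ be the space of invariant elements of $W^{k,p}$ orthogonal to $\ker L$. The operator $\D:=L^\dagger JL$ is elliptic of order $6$ and self-adjoint, with $\int F\D F=\int|LF|^2$. Hence $\D:\X^{k+6}\to\X^k$ is an isomorphism for every integer $k$.

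\begin{defi}
Let $\fp$ be the space of invariant functions $F$ such that $X_F$ preserves every invariant symplectic connection. An invariant connection $\nabla$ is \emph{regular} if $\ker L_\nabla=\fp$.
\end{defi}

If $\nabla$ is regular, then $\Q(A,B)$ and $L_{\nabla'}^\dagger A$ are orthogonal to $\ker L$, for all invariant $A$, $B$ and $\nabla'$.

\begin{lemma}\label{lem:ift}
Let $\nabla$ be regular and $C>0$. There is $\epsilon>0$ with the following property. Suppose that $\nabla'$ is invariant and that $L_{\nabla'}^\dagger JL:\X^4\to\X^{-2}$ has an inverse of norm at most $C$. If $f$ is smooth and $f-\mu(\nabla')\in\X^{-2}$ has norm at most $\epsilon$, then $f=\mu(\nabla'')$ for a regular connection $\nabla''$.
\end{lemma}

\begin{proof}
We look for $\nabla''=\nabla'+JL\psi$, that is, we solve
$$L_{\nabla'}^\dagger JL\psi+\Q(JL\psi)=f-\mu(\nabla').$$
By \eqref{eq:Qest} and $W^{1,p}\subset C^0$, the quadratic term is bounded from $\X^4$ to $\X^{-2}$. For small $\epsilon$, the contraction principle gives a solution at which the linearisation $L_{\nabla''}^\dagger JL$ is still invertible.

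The linear term is $\D$ plus an operator of order $5$ with smooth coefficients. If $\psi\in W^{k,p}$ with $k\geq4$, then $\Q(JL\psi)\in W^{k-5,p}$, so $\psi\in W^{k+1,p}$. Thus $\psi$ is smooth. An element of $\ker L_{\nabla''}$ annihilates the image $\X^{-2}$ of the linearisation, so it lies in $\fp$.
\end{proof}

\subsection{Oscillating connections}

\begin{defi}
A smooth invariant section $a$ of $S$ is \emph{admissible} if there is a smooth invariant function $\phi$ such that $d\phi\neq0$ on the support of $a$ and
$$\la a,(d\phi)^3\ra=\la a,(Jd\phi)^3\ra=0.$$
\end{defi}

For such $a$ and an invariant connection $\nabla$, put
$$A_\lambda:=\sqrt2\cos(\lambda\phi)\,a,\qquad K_\lambda\psi:=2\Q(A_\lambda,JL\psi).$$

\begin{lemma}\label{lem:osc}
As $\lambda\to\infty$, the functions $L^\dagger A_\lambda$ and $\Q(A_\lambda)-\Q(a)$ stay bounded in $W^{-2,p}$ and tend to $0$ in $W^{-3,p}$. Moreover, uniformly in $\psi$,
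\begin{equation}\label{eq:K}
\|K_\lambda\psi\|_{-2}\leq C\|\psi\|_3+o(1)\|\psi\|_4,\qquad\|K_\lambda\psi\|_{-3}\leq o(1)\|\psi\|_4.
\end{equation}
\end{lemma}

\begin{proof}
If $w$ is smooth and supported in $\{d\phi\neq0\}$, integration by parts shows that $we^{i\lambda\phi}$ is $O(\lambda^{-k})$ in $W^{-k,p}$ and in $W^{-k,q}$, for $k\geq0$. So an operator of order $m$ supported in that set sends $\cos(\lambda\phi)$ to a function that is $O(\lambda^{m-k})$ in these spaces. The bound improves to $O(\lambda^{m-1-k})$ if the symbol vanishes at $d\phi$.

The operator $w\mapsto L^\dagger(wa)$ has order $3$, and its symbol $\pm\la\xi^3,a\ra$ vanishes at $d\phi$. This proves the claim on $L^\dagger A_\lambda$. Since $\la a,a\ra=0$, we have
$$\int F\big(\Q(A_\lambda)-\Q(a)\big)=\frac12\int\cos(2\lambda\phi)\la\Lr_{X_F}a,a\ra.$$
This is an operator of order $2$ applied to $\cos(2\lambda\phi)$, which proves the second claim.

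Finally, let
$$k_\lambda(F,\psi):=\int FK_\lambda\psi=\sqrt2\int\cos(\lambda\phi)\la\Lr_{X_F}JL\psi,a\ra.$$
Directly,
\begin{equation}\label{eq:k}
|k_\lambda(F,\psi)|\leq C\big(\|F\|_{W^{1,q}}\|\psi\|_4+\|F\|_{W^{2,q}}\|\psi\|_3\big).
\end{equation}
For a fixed smooth $F$, the operator $\psi\mapsto\la\Lr_{X_F}JL\psi,a\ra$ has order $4$. Its symbol $\pm\xi(X_F)\la(J\xi)^3,a\ra$ vanishes at $d\phi$. Passing to the adjoint, we get
\begin{equation}\label{eq:k2}
|k_\lambda(F,\psi)|\leq C_F\lambda^{-1}\|\psi\|_4.
\end{equation}
Given $\eta>0$, the unit ball of $W^{2,q}$ contains finitely many smooth functions $F_i$ which are $\eta$-dense in it for the $W^{1,q}$ norm. Applying \eqref{eq:k2} to $F_i$ and \eqref{eq:k} to $F-F_i$ gives the first estimate in \eqref{eq:K}. The second follows in the same way from the compactness of $W^{3,q}\subset W^{2,q}$.
\end{proof}

\begin{prop}\label{prop:step}
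If $\nabla$ is regular and $a$ is admissible, there is a regular connection $\nabla''$ with $\mu(\nabla'')=\mu(\nabla)+\Q(a)$.
\end{prop}

\begin{proof}
By \eqref{eq:K}, the operators $\D^{-1}K_\lambda$ are uniformly bounded on $\X^4$, and their squares tend to $0$ in norm. So, for large $\lambda$, $\D+K_\lambda:\X^4\to\X^{-2}$ has a uniformly bounded inverse. Solve
$$(\D+K_\lambda)\psi_\lambda=\Q(a)-\Q(A_\lambda)-L^\dagger A_\lambda.$$
The solution is smooth, and it is bounded in $W^{4,p}$. By Lemma \ref{lem:osc}, $\D\psi_\lambda\to0$ in $W^{-3,p}$, so $\psi_\lambda\to0$ in $W^{3,p}$. Therefore $B_\lambda:=JL\psi_\lambda$ is bounded in $W^{1,p}$ and tends to $0$ in $L^p$. By compactness, it tends to $0$ in $C^0$.

For $\nabla':=\nabla+A_\lambda+B_\lambda$, Equation \eqref{eq:quad} gives
$$\mu(\nabla')=\mu(\nabla)+\Q(a)+\Q(B_\lambda),\qquad L_{\nabla'}^\dagger JL=\D+K_\lambda+2\Q(B_\lambda,JL\,\cdot).$$
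By \eqref{eq:Qest}, the last term in each equation tends to $0$, in $\X^{-2}$ and in operator norm respectively. Lemma \ref{lem:ift} applies for $\lambda$ large.
\end{proof}

\subsection{The dual cone}

Let $\C$ be the convex cone of invariant $F\in W^{2,q}$ such that $\int F\Q(a)\leq0$ for all admissible $a$. It contains $\fp$. The next lemma is where $n\geq2$ is used.

\begin{lemma}\label{lem:cone}
We have $\C\subset\fa$. If $F\in\C$ and $A$ is any invariant section of $S$, then $\int F\Q(A)\leq0$, with equality only if $\Lr_{X_F}A=0$.
\end{lemma}

\begin{proof}
Let $F\in\C$ and $X=X_F\in W^{1,q}$. Pointwise statements are meant almost everywhere. Fix an invariant function $\phi$, and set $U=\{d\phi\neq0\}$, $s=d\phi$, $t=Js$. Let $\mathcal S$ be the space of smooth invariant sections $a$ over $U$ with $\la a,s^3\ra=\la a,t^3\ra=0$, and put $b(a,a'):=\la\Lr_Xa,a'\ra$.

If $a\in\mathcal S$ and $u$ is invariant with compact support in $U$, then $ua$ is admissible and $b(ua,ua)=u^2b(a,a)$. As $b(a,a)$ is invariant, it follows that $b(a,a)\leq0$ on $U$.

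\emph{Step 1.} Take $a=\cos(m\phi)s^2t+\sin(m\phi)st^2\in\mathcal S$, with $m\in\mathbb Z$. Since $\la s^2t,st^2\ra=-\frac13|s|^6$, we have at each point
$$b(a,a)=\tfrac m3|s|^6X(\phi)+O(1).$$
Letting $m\to\pm\infty$ gives $X(\phi)=0$. So $X$ annihilates all invariant functions. In particular, $\Lr_Xs=0$ and $b$ is symmetric.

\emph{Step 2.} Suppose that $a\in\mathcal S$ satisfies $b(a,a)=0$. By semi-definiteness, $b(a,a')=0$ for all $a'\in\mathcal S$. Averaging over $G$ extends this to all sections $a'$ which are $\la\cdot,\cdot\ra$-orthogonal to $s^3$ and $t^3$. Hence $\Lr_Xa\in\mathrm{span}(s^3,t^3)$.

This applies to $a=s^2t$, because $\la s^2\alpha,s^2t\ra=0$ for every covector $\alpha$. We obtain $\Lr_Xt=cs$ for some function $c$.

Write $g=(s^2+t^2)/|s|^2+h$. Then $h$ is a section of $S^2N$, where $N\neq0$ is the $\Lambda$-orthogonal complement of $\mathrm{span}(s,t)$. Since $\Lr_X$ preserves $\Lambda$ and $\mathrm{span}(s,t)$, the tensor $\Lr_Xh$ also lies in $S^2N$. So $b(sh,sh)=\la s\Lr_Xh,sh\ra=0$. Therefore $s\Lr_Xh\in\mathrm{span}(s^3,t^3)$, which forces $\Lr_Xh=0$.

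\emph{Step 3.} We now have
$$b(st^2,st^2)=-\tfrac23c|s|^6,\qquad b(th,th)=c\la sh,J(sh)\ra=c|sh|^2.$$
Both are non-positive, so $c=0$. Thus $\Lr_Xg=0$ on $U$.

As $\phi$ varies, the sets $U$ cover the union of the principal orbits, which has full measure. So $X$ is a weak solution of the Killing equation. It is then smooth, and $F\in\fa$.

On $U$, an invariant section $A$ can be written $a+us^3+vt^3$, with $a\in\mathcal S$ and $u,v$ invariant. Then $\la\Lr_XA,A\ra=b(a,a)\leq0$. If $\int F\Q(A)=0$, semi-definiteness gives $\int F\Q(A,B)=0$ for all invariant $B$. Taking $B=J\Lr_XA$ shows that $\Lr_XA=0$.
\end{proof}

\begin{lemma}\label{lem:dense}
Regular connections are $C^\infty$-dense among invariant connections.
\end{lemma}

\begin{proof}
In a given open set, choose $\nabla$ with $\dim\ker L_\nabla$ minimal. Let $F\in\ker L$. We must show that $F\in\fp$.

First let $A$ be invariant with $L^\dagger A=0$. For small $t$, the operators $L_{\nabla+tA}:W^{3,2}\to L^2$ are uniformly bounded below on the invariant functions orthogonal to $\ker L$. So the projection $\ker L_{\nabla+tA}\to\ker L$ is injective, and it is bijective by minimality. The preimage $F_t$ of $F$ tends to $F$ as $t\to0$. Pairing the equation $LF_t+t\Lr_{X_{F_t}}A=0$ with $A$ gives $\int F_t\Q(A)=0$ for $t\neq0$. Hence $\int F\Q(A)=0$.

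Now let $a$ be admissible. Apply the above to $A=A_\lambda+JL\psi_\lambda$, where $\psi_\lambda=-\D^{-1}L^\dagger A_\lambda$. By Lemma \ref{lem:osc}, $\psi_\lambda$ is bounded in $W^{4,p}$ and tends to $0$ in $W^{3,p}$. Using \eqref{eq:Qest} and \eqref{eq:K} as before,
$$0=\int F\big(\Q(A_\lambda)+K_\lambda\psi_\lambda+\Q(JL\psi_\lambda)\big)\longrightarrow\int F\Q(a).$$
So $F$ and $-F$ both lie in $\C$. By Lemma \ref{lem:cone}, $X_F$ preserves every invariant section of $S$. It also preserves $\nabla$, so $F\in\fp$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:image}}

The condition is clearly necessary. Assume that $f-\mu(\nabla^0)$ is orthogonal to $\fa$.

Replace $G$ by the closed group of isometries generated by $G$ and by the flows of those $F\in\fa$ which preserve $\nabla^0$. This changes neither the invariant functions nor $\fa$, and $\nabla^0$ remains invariant. We have gained that every $F\in\fa$ preserving $\nabla^0$ lies in $\fp$.

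Let $\nabla^*$ be a symplectic connection invariant under the compact group of all isometric symplectomorphisms, and put $A_0=\nabla^0-\nabla^*$. For $F\in\C\subset\fa$ we have $L_{\nabla^*}F=0$, so
$$\int F\big(f-\mu(\nabla^*)\big)=\int F\big(\mu(\nabla^0)-\mu(\nabla^*)\big)=\int F\Q(A_0)\leq0.$$
By Lemma \ref{lem:cone}, equality implies that $X_F$ preserves $\nabla^0$, hence that $F\in\fp$. For $F\in\fp$, the integral $\int F(f-\mu(\nabla))$ is zero for every invariant $\nabla$. The unit sphere of the closed finite dimensional cone $\C/\fp$ is compact. So Lemma \ref{lem:dense} provides a regular $\nabla$, close to $\nabla^*$, such that
$$\int F\big(f-\mu(\nabla)\big)\leq0\quad\text{for all }F\in\C.$$

The dual of the invariant part of $W^{-2,p}$ is the invariant part of $W^{2,q}$. By the Hahn-Banach theorem, $f-\mu(\nabla)$ is a limit in $W^{-2,p}$ of finite sums of terms $\Q(a)$ with $a$ admissible. We can therefore write
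$$f=\mu(\nabla)+e+\Q(a_1)+\dots+\Q(a_m),$$
where the $a_i$ are admissible and $e\in\X^{-2}$ is smooth and as small as we wish. Lemma \ref{lem:ift}, with $\nabla'=\nabla$, gives a regular connection with moment $\mu(\nabla)+e$. Since $\Q$ does not depend on the connection, $m$ applications of Proposition \ref{prop:step} give a regular connection with moment $f$.

If $G$ is saturated, then $\fa$ consists of the invariant $H$ with $X_H\in\g$. Averaging $H$ over $G$ gives the last statement. In this case the group has not been enlarged. \qed

\medskip
If $G$ is finite, $\fa$ consists of the constants. This proves Corollary \ref{cor:onto}, since $\mu(\nabla)=0$ makes $\kappa$ constant modulo $\nu^4$ and commutators are divisible by $\nu$. If $G$ is a torus, then $G$ and the flows of $\fa$ generate a torus with the same orbits. An effective torus action has an orbit of full dimension, so the two tori coincide and $G$ is saturated.

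\subsection{Proof of Theorem \ref{thm:kahler}}

The reduced automorphism group is a linear algebraic group acting meromorphically on $M$ \cite{Fuj}. So $\h=\g\oplus J\g\oplus\mathfrak u$, where $\mathfrak u$ is the Lie algebra of the unipotent radical. By maximality of $G$, the Hamiltonian Killing fields are exactly the elements of $\g$, and $G$ is saturated. Theorem \ref{thm:image} then says that an invariant zero of $\mu$ exists if and only if $\F^\omega$ vanishes on $\g\oplus J\g$. The following lemma finishes the proof. For the classical Futaki invariant, results of this kind are in \cite{Mab,LeB}.

\begin{lemma}
The character $\F^\omega$ vanishes on $\mathfrak u$.
\end{lemma}

\begin{proof}
By \cite[Proposition 4.1]{LLF2}, $\F^\omega$ is the imaginary part of Futaki's generalised invariant for a multiple of the polynomial $\tr(B^2)$. The latter can be computed from any K\"ahler form $\omega'$ in the class and, independently, from any Hermitian metric $g'$ on $T^{1,0}M$ \cite{Fut}. Thus there are real constants $c_1,c_2$ such that
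\begin{equation}\label{eq:fut}
\F^\omega(Z)=c_1\int_MH'\,\tr(R'\wedge R')\wedge\omega'^{\,n-2}+c_2\int_M\tr\big(g'^{-1}(\Lr_Zg')\,iR'\big)\wedge\omega'^{\,n-1}.
\end{equation}
Here $R'$ is the Chern curvature of $g'$, $\Lr_Z\omega'=dd^cH'$ and $\int_M H'\omega'^{\,n}=0$.

Let $Z\in\mathfrak u$. Denote by $\omega_t$, $g_t$, $R_t$ the pull-backs of $\omega$, $g$, $R$ by its flow. The complex flow extends meromorphically to $\mathbb P^1\times M$, so $t^{-N}g\leq g_t\leq t^Ng$ for some $N$ and all large $t$.

Write $\omega_t=\omega+dd^c\psi_t$ with $\sup\psi_t=0$. The bound on $\Delta\psi_t$ gives $|d\psi_t|\leq Ct^N$. We also have $\int e^{-\alpha\psi_t}\leq C$ for some $\alpha>0$ \cite{Tian}. Integrating over a ball of radius $t^{-N}$ around a minimum of $\psi_t$, we get $\sup|\psi_t|=O(\log t)$.

Take $\omega'=\frac1t\int_0^t\omega_s\,ds$. Then $H'=\psi_t/t+\mathrm{const}$ is $O(t^{-1}\log t)$. We average \eqref{eq:fut} over $g'=g_s$, for $0\leq s\leq t$. The curvature $R_s$ is bounded with respect to $g_s$, uniformly in $s$. So the first term is at most $C\sup|H'|\int_M\omega_s^2\wedge\omega'^{\,n-2}=O(t^{-1}\log t)$.

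The average of the second term is $c_2\mathcal M(g,g_t)/t$, where $\mathcal M$ is Donaldson's functional for $\omega'$, without its determinant term \cite{Don}. It is independent of the path, and convex along $\tau\mapsto ge^{\tau B}$, where $g_t=ge^B$. Its value therefore lies between the two numbers $\int_M\tr(B\,iR_s)\wedge\omega'^{\,n-1}$, $s=0,t$. The endomorphism $B$ is self-adjoint for $g$ and for $g_t$, with eigenvalues $O(\log t)$. So both numbers are $O(\log t)\int_M\omega_s\wedge\omega'^{\,n-1}=O(\log t)$. Letting $t\to\infty$ gives $\F^\omega(Z)=0$.
\end{proof}

\section{Higher order invariants}

\subsection{Proof of Theorem \ref{thm:all}}

\begin{proof}[Proof of (i)]
We prove the formula for $\int H\kappa_{2k}$ without normalising $H$. The flow of $X=X_H$ is dense in a torus $T\subset G$. This torus is Hamiltonian. Indeed, $H$ is Morse-Bott with even indices, so $H^1(M,\R)$ injects into the cohomology of the minimum locus of $H$, which $T$ fixes pointwise. Both sides of the formula are linear in $H$. We may therefore assume that the flow $\rho$ of $X$ has period $1$ and that $H>0$. The idea is to express $\tr(H)$ as the index of a bundle with fibre $M$ over a $2$-torus.

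We use the Cartan formula of Gutt and Rawnsley \cite{GR} in the following form. For a function $K$, lift $X_K$ to the symplectic frame bundle and set $h_K:=i(X_K)\A-K+Q(K)$. Since the curvature of $\A$ is $-\omega$,
$$Dh_K=\Lr_{X_K}\A,\qquad h_K|_{y=0}=0.$$
These equations determine $h_K$. So $h_K$ has degree at least $3$, and it vanishes if $X_K$ preserves the symplectic connection. The derivation $\Lr_{X_K}+\frac1\nu[h_K,\cdot]$ preserves $\A$, and it acts on flat sections as $\frac1\nu[Q(K),\cdot]$.

Apply this on $\R^2\times M$, with the form $dp\wedge dq+\omega$ and the product connection. The star product is the tensor product of the Moyal product and $*_\nabla$. Take $K=qH$, whose flow is
$$\gamma_t(p,q,m)=\big(p+tH(m),\,q,\,\rho_{tq}(m)\big).$$
The derivation integrates to automorphisms $\hat\gamma_t=\mathrm{Ad}(U_t)\circ\gamma_t^*$ preserving $\A$, where $U_0=1$ and $\nu\dot U_t=U_t\circ\gamma_t^*h_K$. As $h_H=0$, the section $h_K$ is invariant under $\rho$ and under translations in $q$, and so is $U_t$. Hence $\gamma_1$ and $\hat\gamma_1$ descend to $P:=\R\times(\R/\mathbb Z)\times M$.

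The quotient $N:=P/\gamma_1$ is a closed symplectic manifold. We have $U_1=\exp(u/\nu)$ with $\deg u\geq3$. Multiplying $u$ by a cut-off function of $p/H$, we identify the quotient of the Weyl bundle by $\hat\gamma_1$ with the Weyl bundle of $N$. The latter thus carries an abelian connection with curvature $-\omega_N$. We compute $\tr_N(1)$ in two ways.

Let $F_0(p)$ be equal to $0$ for $p\ll0$ and to $1$ for $p\gg0$, and put $F_t=\hat\gamma_tF_0$. These formal functions are independent of $q$ and invariant under $\rho$. So they commute with $H$, and
$$\partial_tF_t=\tfrac1\nu[qH,F_t]_*=H*_\nabla\partial_pF_t.$$
The function $F_1-F_0$ has compact support in $P$, and its translates by the powers of $\hat\gamma_1$ add up to $1$. Since the normalised trace is local and preserved by $\hat\gamma_1$,
$$\tr_N(1)=\tr_P(F_1-F_0)=\int_0^1\!\!\int_\R\tr_M(H*_\nabla\partial_pF_t)\,dp\,dt=\tr_M(H).$$

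On the other hand, put $x=p/H$ and $\theta=x\,dq$. Then $N$ is the $M$-bundle over the torus $\{(x,q)\}$ associated with a circle bundle of curvature $d\theta=dx\wedge dq$, and $\omega_N=\omega+d(H\theta)$. Its tangent bundle is the vertical bundle plus a trivial one. The Chern-Weil map \cite{BGV} substitutes $d\theta$ for the equivariant parameter $z$. It sends $\omega+zH$ to $\omega_N$, and $\hat a_k(R-z\nabla X)$ to a representative of the class $\hat a_k$ of $N$. Formula \eqref{eq:index} for $N$ now gives the result.
\end{proof}

\begin{proof}[Proof of (ii)]
For $X_H\in\g$, the series $\tr(H)$ is the same for all invariant connections, by (i) and Chern-Weil theory, or by \cite{FL2}. This is a polynomial identity in the connection, so it also holds for formal connections. The condition is therefore necessary.

Conversely, suppose that all the $\F_k$ vanish. We may assume that $G$ is not transitive. The proof of Theorem \ref{thm:image} gives a regular $\nabla$ with $\mu(\nabla)=0$, whose density is constant modulo $\nu^4$.

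Suppose that $\nabla+\nu^2A_1+\dots+\nu^{2m-4}A_{m-2}$ has constant density modulo $\nu^{2m}$, with $m\geq2$. Let $e$ be the coefficient of $\nu^{2m}$, minus its mean. If $H\in\fp$ has integral zero, then $X_H\in\g$ by Lemma \ref{lem:cone} and saturation. So $\tr(H)=0$, which gives $\int He=0$. Thus $e$ is orthogonal to $\ker L$, and we can set $A_{m-1}:=24JL\D^{-1}e$. Adding $\nu^{2m-2}A_{m-1}$ changes the density by $-\nu^{2m}e+O(\nu^{2m+2})$. We conclude by induction.
\end{proof}

\subsection{Dependence on the K\"ahler form at order four}

\begin{prop}
On $\mathbb P^1$ there are a K\"ahler form and a field $Z=X_F+JX_H\in\h$ with $\int H\kappa_4\neq0$. Since this integral vanishes for the round metric, it is not an invariant of the K\"ahler class.
\end{prop}

\begin{proof}
Let $K$ be the Gauss curvature. The star product is unchanged under $(\omega,\nu)\mapsto(c\omega,c\nu)$, for $c\neq0$. So $\kappa_4$ is a Riemannian invariant of weight $8$, independent of the orientation. By Weyl's theorem, it is a linear combination of
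$$\Delta^3K,\quad\Delta^2(K^2),\quad\Delta(K^3),\quad\Delta|dK|^2,\quad\nabla^i\nabla^j(K_iK_j),$$
and of $K^4$, $(\Delta K)^2$, $K|dK|^2$. The integrals of the last three are linearly independent functionals of the metric, and $\int\kappa_4=0$ by \eqref{eq:index}. So only the first five occur. Call their coefficients $e_0,\dots,e_4$.

\emph{Step 1: $e_0=0$ and $e_3+e_4\neq0$.} Consider the metrics $dx^2/\Theta(x)+\Theta(x)d\theta^2$ on a cylinder, with $\Theta$ close to $1$. Let $(s,t)$ be the fibre variables corresponding to $(x,\theta)$. Then $y^i\overline\Gamma_i=P(x)t^3+P_1(x)s^2t$, with $P$ proportional to $\Theta\Theta'$. To first order, $K$ is a non-zero multiple of $P'$.

A term of $\kappa_4$ of degree $m$ in $(P,P_1)$ contains $8-m$ derivatives. Invariance under $(x,\theta)\mapsto(cx,\theta/c)$ shows that there is no linear term, so $e_0=0$. It also shows that the quadratic terms involve only $P$. To compute them, we may take $P_1=0$.

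Write $\{\cdot,\cdot\}=\frac1\nu[\cdot,\cdot]$, with $\{t,s\}=1$; the opposite sign gives the same $\kappa_4$. Fedosov's connection is conjugate to $D_0=dx^i(\partial_{x^i}-\partial_{y^i})$ by $\exp\{h,\cdot\}$. Here $h=h_1+h_2+\dots$ is graded by the degree in $P$, vanishes at $y=0$, and is determined by
$$y^i\big(D_0h-\tfrac12\{h,D_0h\}+\dots\big)_i=Pt^3.$$
We find $h_1=t^3f(x,s)$ with $sf_x-sf_s-3f=P$. Denoting by $f_j$ the value of $\partial_s^jf$ at $s=0$, this gives $f_0=-P/3$, $f_1=-P'/12$, $f_2=-P''/30$. At $s=0$ we have $\partial_th_2=\frac32\{t^3f,t^2f\}$, that is
$$h_2=\tfrac3{10}t^5f_0f_1+\tfrac{\nu^2}8t^3(f_0f_3-3f_1f_2)+\tfrac{3\nu^4}{32}tf_2f_3.$$
The equivalence from the Moyal product to $*_\nabla$ acts on $F=F(x)$ by $TF=\big(e^{-\{h,\cdot\}}F(x+s)\big)|_{y=0}$. Up to terms of degree $3$ in $P$,
\begin{multline*}
TF=F+\frac{\nu^2}{12}PF'''\\
+\frac{\nu^4}{32}\Big(\frac{P^2}9F^{(6)}+\frac{PP'}{15}F^{(5)}+\frac{PP''}{15}F^{(4)}+\frac{P'P''}{30}F'''+\frac{P''^2}{100}F''\Big).
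\end{multline*}
Solving $\int(TF)\kappa=\int F$, we obtain the quadratic part of $\kappa_4$:
$$-\tfrac1{128}(P'^2)''''-\tfrac1{3200}(P''^2)''.$$
It must equal $e_1(K^2)''''+(e_3+e_4)(K'^2)''$, so $e_3+e_4\neq0$.

\emph{Step 2.} Suppose that $\int H\kappa_4=0$ for all metrics on $\mathbb P^1$ and all $Z$. Add $dd^c(\lambda^{-5}\chi\cos\lambda\phi)$ to $\omega$, where $\chi$ is supported in $\{d\phi\neq0\}$, and let $\lambda\to\infty$. The metric converges in $C^2$ and $H$ converges in $C^3$. The form $dK$ changes by $c\chi|d\phi|^4\sin(\lambda\phi)d\phi+O(\lambda^{-1})$, with $c\neq0$. After integration by parts, the terms in $e_1$ and $e_2$ converge to their unperturbed values. The two other terms leave
$$\int\chi^2|d\phi|^8\big(e_3\,\Delta H\,|d\phi|^2+e_4\,\nabla^2H(\nabla\phi,\nabla\phi)\big)=0.$$
As $\chi$ and $\phi$ are arbitrary, $e_3(\Delta H)g+e_4\nabla^2H=0$.

For a metric which is not round, some $\nabla^2H$ is not a multiple of $g$, since otherwise $\h$ would be the complexification of an algebra of Killing fields. Hence $e_4=0$, and then $e_3=0$. This contradicts Step 1.
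\end{proof}

\subsection{Example}

Let $B$ be a product of three elliptic curves, with areas $4$, $4$ and $1/\tau$, where $0<\tau<\frac12$. Let $\mathcal L\to B$ be a product of line bundles of degrees $1$, $1$, $-1$, and put $e=c_1(\mathcal L)$. On $M=\mathbb P(\mathcal O\oplus\mathcal L)$, Calabi's ansatz gives a K\"ahler form invariant under the fibrewise circle $G$, with Hamiltonian $H\in[-1,1]$ and reduced classes $[\omega_B]+He$. Neither $\mathcal L$ nor $\mathcal L^{-1}$ has a non-zero holomorphic section, so $\h=\g\oplus J\g$.

Put $\varepsilon=-\pi^2\nu^2$ and
$$\varphi(w)=\frac{2\sinh w}{w}\cdot\frac{\sqrt\varepsilon\,w}{\sinh(\sqrt\varepsilon\,w)}.$$
This is the equivariant integral of $\hat a\,e^{\omega+wH}$ over a fibre, computed by localisation at its two poles. Since $TB$ is trivial, \eqref{eq:index} and the proof of Theorem \ref{thm:all} give
$$\tr(1)=\int_Be^{\omega_B}\varphi(e),\qquad\tr(H)=\int_Be^{\omega_B}\varphi'(e).$$
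Let $V$ be the volume of $B$, and let $\sigma_j$ be the elementary symmetric functions of $(\frac14,\frac14,-\tau)$. Then
$$\frac{\tr(1)}{2V}=1+\frac{(1-\varepsilon)\sigma_2}3,\qquad\frac{\tr(H)}{2V}=\frac{(1-\varepsilon)\sigma_1}3+\frac{(1-\varepsilon)(3-7\varepsilon)\sigma_3}{15}.$$
After subtracting from $H$ its mean, we find that $\F_1$ is a non-zero multiple of $15\sigma_1+30\sigma_3+7\sigma_2\sigma_3$, and that $\F_2$ is a non-zero multiple of $\sigma_3=-\tau/16$. The first expression is positive at $\tau=0$ and negative at $\tau=\frac12$, so it vanishes at some $\tau$ in between. Theorems \ref{thm:kahler} and \ref{thm:all} give the following.

\begin{theorem}
For this value of $\tau$, the character $\F^\omega$ of the K\"ahler fourfold $M$ is zero, and $\mu$ has a $G$-invariant zero. However, no $G$-invariant symplectic connection, formal or not, has a closed Fedosov star product.
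\end{theorem}

\end{document}
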